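# All homoclinic orbits of a plane wave and their stability in the multi-component long-wave–short-wave resonance-interaction model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatially periodic homoclinic orbits of a plane wave in the $M$-component long-wave–short-wave resonance-interaction ($M$-LSRI) model are classified for any $M$, any signs of the nonlinear coefficients and any period. Every periodic solution that accumulates on the plane wave, even weakly and along a single sequence of times, is a Gram determinant solution built on a subspace of an explicit finite-dimensional space. These solutions form a compact set, which is Lyapunov stable in $H^1\times L^2$. For all but countably many periods, a perturbation of size $\varepsilon$ of the plane wave stays within $O(\varepsilon)$ of this set for all time, and this order is optimal. The plane wave itself is orbitally stable exactly when none of its Fourier modes is modulationally unstable.

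## 1. Introduction

A packet of short waves interacts resonantly with a long wave when its group velocity equals the phase velocity of the long wave. This mechanism occurs in plasmas, stratified fluids and optics [2,3]. For $M$ short waves $A_j$ and one real long wave $L$, it leads to the $M$-LSRI model

$$
iA_{j,t}-A_{j,xx}+LA_j=0,\qquad L_t=2\sigma_x,\qquad \sigma=\sum_{j=1}^M\delta_j|A_j|^2 . \tag{1}
$$

By rescaling we take $\delta_j=\pm1$. The model is a reduction of the Kadomtsev–Petviashvili hierarchy [4]. It has the plane waves

$$
A_j^0=\rho_je^{i(k_jx+(\gamma+k_j^2)t)},\qquad L=\gamma . \tag{2}
$$

Throughout, $\rho_j>0$, $\gamma$ is real, and the $k_j$ are real and distinct.

Many exact solutions on this background are known. Wright constructed homoclinic orbits for $M=1$ and $M=2$ by Bäcklund transformations [5,6]. Chen et al. found higher-order rogue waves for $M=1$ and rational solutions for general $M$ [7,8]. For $M=2$, Rao, Malomed, Mihalache and He [1] obtained breathers and homoclinic orbits of arbitrary order in determinant form, together with three families of rogue waves. The periodic Cauchy problem and the stability of periodic travelling waves have been studied for $M=1$ [9,10].

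For nonlinear Schrödinger equations, homoclinic orbits are associated with complex double points of the Floquet spectrum [11–13]. Grinevich and Santini used this structure to describe the recurrence of breathers to leading order [14].

These works leave two questions open for (1). The first is whether the explicit formulas give all the orbits that leave a plane wave. The second is whether they describe what a general perturbation does over unbounded times. To our knowledge neither has been answered in the literature, even for $M=1$. The goal of this paper is to answer both for periodic boundary conditions:

- All solutions homoclinic to (2) are determined, for every $M$, every sign pattern and every period.
- Every small perturbation of (2) is shown to remain close to these solutions for all time.
- The optimal error $O(\varepsilon)$ is proved for all but countably many periods.

Section 2 presents the solutions and their completeness (Theorems 1 and 2). Section 3 presents the stability results (Theorems 3 and 4). The proofs are in Section 4, and Section 5 compares the results with earlier work.

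## 2. Dynamics of homoclinic orbits in the $M$-LSRI model

### 2.1. Gram determinant solutions

Put $D=-i\partial_x$ and

$$
R(\lambda)=\lambda^2+\gamma+\sum_{j=1}^M\frac{\delta_j\rho_j^2}{\lambda-k_j}. \tag{3}
$$

Let $\mathrm{Exp}$ be the span of the functions $x^se^{i\lambda x}$ with integer $s\ge0$ and $\operatorname{Im}\lambda<0$. The operator $R(D)$ acts on $\mathrm{Exp}$, where $(D-k)^{-1}\xi=ie^{ikx}\int_{-\infty}^xe^{-iky}\xi\,dy$. A star denotes the conjugate transpose.

**Theorem 1.** *Let $V\subset\mathrm{Exp}$ be finite-dimensional, with $R(D)V\subset V$. Let the row $\psi(\cdot,0)$ be a basis of $V$, and put $\psi(\cdot,t)=e^{it(D^2+\gamma)}\psi(\cdot,0)$. Define*

$$
\mathcal M=\int_{-\infty}^x\psi^*\psi\,dy,\qquad f=\det\mathcal M,\qquad
W_V\xi=\xi-\psi\mathcal M^{-1}\int_{-\infty}^x\psi^*\xi\,dy .
$$

*Then $f>0$, and*

$$
A_j=W_VA_j^0,\qquad L=\gamma-2(\log f)_{xx} \tag{4}
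$$

*is a smooth solution $u_V$ of (1). The choice $V=0$ gives the plane wave.*

**Remark 1.** Formula (4) is a binary Darboux transformation [15], and we do not claim the construction as new. In the notation of [1], $R(\lambda)=\gamma+i\mathcal Q(i\lambda)$. The breathers of [1] arise when each basis element combines two exponentials with the same value of $R$. The rogue waves arise from $\lambda$-derivatives of $e^{i\lambda x}$ at zeros of $R'$.

### 2.2. The complete set of homoclinic orbits

Fix a period $\ell$ and put $K=2\pi/\ell$. Congruences are taken modulo $K$. A *state* is a pair $u=(A,L)$, where $A=(A_1,\dots,A_M)$ and the functions $a_j=e^{-ik_jx}A_j$ and $L$ are $\ell$-periodic. We write $\langle\xi\rangle$ for the mean over a period and $\langle\xi,\xi'\rangle=\langle\bar\xi\xi'\rangle$, with norm $\|\cdot\|$.

Let $X$ be the space of states in $H^1\times L^2$, with $\|u\|_X^2=\|A\|^2+\|A_x\|^2+\|L\|^2$. All distances are measured in $X$. A *solution* is continuous in $t$ with values in $H^2\times H^1$. By Lemma 2 below, every initial state in $H^2\times H^1$ has a unique global solution.

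A Fourier mode of wavenumber $h=nK$ is modulationally unstable when

$$
R(\lambda+nK)=R(\lambda) \tag{5}
$$

has a non-real root. The corresponding exponent is $i(2h\lambda+h^2)$; see (15). For $\lambda\notin\{k_j\}$, let $\nu(\lambda)$ be the multiplicity of $\lambda$ as a root of (5), summed over all integers $n\ne0$. Define

$$
\Lambda=\{\lambda:\operatorname{Im}\lambda<0,\ \nu(\lambda)>0\},\qquad
E=\operatorname{span}\{x^se^{i\lambda x}:\lambda\in\Lambda,\ s<\nu(\lambda)\}.
$$

The set $\Lambda$ is finite (Section 4.1). Let $\mathcal V$ be the set of subspaces of $E$ that are invariant under $R(D)$ and under the shift $x\mapsto x+\ell$.

Put $\delta=\operatorname{diag}(\delta_j)$ and $\rho=\operatorname{diag}(\rho_j)$. The model has the symmetries $u\mapsto ug=(Ag,L)$, where $g$ lies in

$$
\Gamma=\{g:\ g^*\delta g=\delta,\ \ g_{ij}=0\text{ unless }k_i\equiv k_j\}.
$$

Let $\Gamma_0=\{g\in\Gamma:g^*\rho^2g=\rho^2\}$. Its elements commute with $\delta\rho^2$ and are therefore unitary. It is just the torus of phases, unless two components have both $k_i\equiv k_j$ and $\delta_i\rho_i^2=\delta_j\rho_j^2$. With $u_0$ the state (2) at $t=0$, put

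$$
\mathcal O=u_0\Gamma_0,\qquad \mathcal H=\{u_V(0)g:\ V\in\mathcal V,\ g\in\Gamma_0\}.
$$

**Theorem 2.** *The following hold for every period $\ell$.*

*(a) $\mathcal H$ is a compact invariant set of smooth states. For $V\in\mathcal V$ there are unimodular constants $b_j^\pm$ such that the solution (4) satisfies $A_j-b_j^\pm A_j^0\to0$ and $L\to\gamma$ as $t\to\pm\infty$. The convergence is exponential in every Sobolev norm.*

*(b) Let $u$ be a solution. Suppose that $u(t_r)$ converges weakly in $X$ to a point of $\mathcal O$ for some sequence $t_r$. Then $u(t)=u_V(t)g$ for all $t$, with $V\in\mathcal V$ and $g\in\Gamma_0$.*

Thus every solution that leaves the plane wave, at whatever rate, is explicit and returns to it.

We call $\ell$ *simple* if the following three conditions hold:

1. The $k_j$ are pairwise incongruent.
2. $\nu\le1$ everywhere.
3. No root of (5) is congruent to any $k_j$.

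All but countably many periods are simple (Section 4.6).

**Remark 2.** For a simple period, $\Lambda$ consists of disjoint pairs $\{\lambda_a,\lambda_a+n_aK\}$ with $n_a\ge1$. Each $V\in\mathcal V$ is a direct sum of subspaces of the corresponding planes. A $D$-invariant summand can be removed by taking a Schur complement in $\mathcal M$, which only changes phases and constants. Hence for $M=2$ the $\ell$-periodic breathers in Theorem 1 of [1] give all nontrivial homoclinic orbits, up to phases.

**Remark 3.** Other periods allow spaces outside that ansatz. Take $M=2$, $\delta_1=\delta_2=1$, $\ell=2\pi$, $\gamma=0$ and

$$
k_1=\tfrac{11}6,\quad k_2=-\tfrac12,\quad \rho_1^2=\tfrac{90}7,\quad \rho_2^2=\tfrac{650}{189},\quad \lambda_0=-\tfrac16-i .
$$

Then $R(\lambda_0-1)=R(\lambda_0)=R(\lambda_0+1)=-\frac{61}{12}+6i$. So every nonzero function $e^{i\lambda_0x}(c_-e^{-ix}+c_0+c_+e^{ix})$ spans an element of $\mathcal V$.

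## 3. Dynamics of perturbed plane waves in the $M$-LSRI model

**Theorem 3.** *For every period $\ell$ and every $\eta>0$ there are $\varepsilon,T>0$ with the following property. If a solution satisfies $\operatorname{dist}(u(0),\mathcal H)<\varepsilon$, then*

$$
\sup_{t\in\mathbb R}\operatorname{dist}(u(t),\mathcal H)<\eta ,
$$

*and every time interval of length $T$ contains an instant at which $\operatorname{dist}(u(t),\mathcal O)<\eta$.*

**Remark 4.** Every point of $\mathcal H$ is reached from arbitrarily near $\mathcal O$, so no smaller closed set can confine the perturbations of $\mathcal O$. If $\Lambda$ is empty, then $\mathcal H=\mathcal O$. Otherwise a sum of two resonant exponentials gives a point of $\mathcal H$ with nonconstant $L$. Hence *$\mathcal O$ is stable if and only if (5) has no non-real root.*

**Theorem 4.** *If $\ell$ is simple, there are $C,\varepsilon_0>0$ such that every solution with $\varepsilon=\operatorname{dist}(u(0),\mathcal O)<\varepsilon_0$ satisfies*

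$$
\sup_{t\in\mathbb R}\operatorname{dist}(u(t),\mathcal H)\le C\varepsilon .
$$

**Remark 5.** The order $\varepsilon$ is optimal, since $\|A_1\|$ is conserved and is constant on $\mathcal H$.

Some restriction on $\ell$ is also necessary. Take $M=1$, $k_1=0$ and $K^3=6\sqrt3\,\rho_1^2$. All roots of (5) are then real, so $\mathcal H=\mathcal O$, but one root is double for $n=1$. Differentiating (15) in $\lambda$ at that root shows that a nonzero Fourier mode of the linearized flow grows linearly in $t$. This rules out a bound $C\varepsilon$, although Theorem 3 still applies.

## 4. Derivation of the homoclinic orbits and of their stability

### 4.1. Proof of Theorems 1 and 2(a)

The matrix $\mathcal M$ is a Gram matrix of independent analytic functions, so it is positive definite. Put

$$
\omega=\psi\mathcal M^{-1},\qquad q=\omega\psi^*=(\log f)_x,\qquad \theta_j=\int_{-\infty}^x\overline{A_j^0}\,\psi\,dy .
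$$

Then $A_j=A_j^0-\omega\theta_j^*$ and $L=\gamma-2q_x$. The linear equations for $\psi$ and $A_j^0$ give

$$
\mathcal M_t=-i(\psi^*\psi_x-\psi_x^*\psi),\qquad
\theta^*_{j,t}=-i(\psi^*A^0_{j,x}-\psi_x^*A_j^0).
$$

Using $\omega_x=\psi_x\mathcal M^{-1}-q\omega$ and $q_x=\omega_x\psi^*+\omega\psi_x^*$, we find

$$
\omega_t=i(D^2+\gamma)\psi\,\mathcal M^{-1}+iq\psi_x\mathcal M^{-1}-i(\omega\psi_x^*)\omega=i(D^2+L)\omega .
$$

Consequently $A_{j,t}-i(D^2+L)A_j=2i(q_x-\omega_x\psi^*-\omega\psi_x^*)A_j^0=0$.

By invariance there is a constant matrix $\mathbf R$ with

$$
\psi\mathbf R=R(D)\psi=(D^2+\gamma)\psi+i\sum_j\delta_jA_j^0\theta_j .
$$

Integrating $\psi^*\psi\mathbf R-\mathbf R^*\psi^*\psi$ gives $\mathcal M_t=i(\mathcal M\mathbf R-\mathbf R^*\mathcal M)+\sum_j\delta_j\theta_j^*\theta_j$. Hence

$$
(\log f)_{tx}=\sum_j\delta_j(\theta_j\mathcal M^{-1}\theta_j^*)_x=\sum_j\delta_j(\rho_j^2-|A_j|^2).
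$$

This implies $L_t=2\sigma_x$ and proves Theorem 1.

Next we show that $\Lambda$ is finite. With $h=nK$, equation (5) reads

$$
2\lambda+h-\sum_j\frac{\delta_j\rho_j^2}{(\lambda-k_j)(\lambda+h-k_j)}=0 . \tag{6}
$$

It has at most $2M+1$ roots. For large $|h|$, the argument principle gives exactly one root in a small disc about each of the points $k_j$, $k_j-h$ and $-h/2$. These roots are real by conjugation symmetry. So only finitely many $n$ contribute to $\Lambda$.

If $V\in\mathcal V$, then $\psi(x+\ell)=\psi(x)C$ for a constant matrix $C$. Thus $W_V$ commutes with the shift, and $u_V(t)$ is a state. The set $\mathcal V$ is closed in the Grassmannians of $E$, and $u_V(0)$ depends smoothly on $V$. Therefore $\mathcal H$ is compact. The flow replaces $V$ by $e^{itD^2}V$ and changes the phases, so $\mathcal H$ is invariant.

Write $E=\bigoplus E_\lambda$ according to the exponents, and split $V$ into generalized eigenspaces of the shift. Within one of these, the exponents have equal imaginary parts and distinct real parts. Hence $e^{itD^2}$ has distinct growth rates on the spaces $E_\lambda$ involved.

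Taking the fastest components as $t\to+\infty$ exhibits $V$ as a graph over a space $V^+=\bigoplus V_\lambda^+$ with $V^+_\lambda\subset E_\lambda$. The graph map sends each $V^+_\lambda$ into slower components. Each $V^+_\lambda$ is shift invariant. It is then $D$-invariant, because on $E_\lambda$ the operator $D$ is a polynomial in the shift. It follows that $e^{itD^2}V\to V^+$ exponentially.

Let $\lambda_s$ be the exponents of $V^+$, counted with multiplicity. The operator $W_{V^+}$ commutes with all translations, so it is a Fourier multiplier. Its symbol is rational with denominator $\prod(\lambda-\bar\lambda_s)$ and equals $1$ at infinity. Since $W_{V^+}$ annihilates $V^+$, the symbol is

$$
b^+(\lambda)=\prod_s\frac{\lambda-\lambda_s}{\lambda-\bar\lambda_s}.
$$

Also $\log f$ is affine in $x$ for $V^+$. This gives the limit with $b_j^+=b^+(k_j)$. The case $t\to-\infty$ is identical. ∎

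### 4.2. Conserved quantities and global solutions

Let $G_{ij}=\langle A_i,A_j\rangle$ if $k_i\equiv k_j$, and $G_{ij}=0$ otherwise. Define

$$
\mathcal E_j=\|A_{j,x}\|^2+\langle L|A_j|^2\rangle-\sum_m\delta_mQ_{jm},\qquad
Q_{jm}=\langle\bar A_jA_m,\,D^{-1}(\bar A_jA_m)\rangle ,
$$

$$
\mathcal J=\|L\|^2+4\sum_j\delta_j\langle A_j,DA_j\rangle,\qquad \mathcal F=\mathcal J+\sum_j\mathcal E_j .
$$

Here $D^{-1}$ discards the zero frequency when it is present. Note that $Q_{jj}=0$ and that $\mathcal F$ is $\Gamma_0$-invariant.

The Lax pair of (1) is $Y_x=U_1Y$, $Y_t=U_2Y$, where

$$
U_1=\begin{pmatrix}0&1&0\\L-z&0&A\delta\\iA^*&0&0\end{pmatrix},\qquad
U_2=\begin{pmatrix}iz&0&-iA\delta\\ \sigma&iz&-iA_x\delta\\-A_x^*&A^*&0\end{pmatrix}.
$$

Let $\Phi_x=U_1\Phi$ with $\Phi(0)=1$, and put $\Omega=\operatorname{diag}(1,1,e^{ik_1\ell},\dots,e^{ik_M\ell})$. Define

$$
\mathbf T(z)=\Omega\Phi(\ell,z),\qquad \chi(z,\mu)=\det(\mu-\mathbf T(z)).
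$$

For $u\in X$, the matrices $\Phi^{\pm1}$ are entire in $z$ and are $O(e^{C|z|^{1/2}})$ on $[0,\ell]$. To see this, rescale the second component of $Y$ by $|z|^{1/2}$ and use Gronwall's inequality. The function $\chi$ is $\Gamma$-invariant. It is continuous under weak convergence in $X$, since $A$ and $\int_0^xL$ then converge uniformly. For $u_0$ it equals

$$
\chi_0(z,\mu)=\prod_{R(\lambda')=z}(\mu-e^{i\lambda'\ell}). \tag{7}
$$

**Lemma 1.** *The quantities $G$, $\langle L\rangle$, $\mathcal J$ and $\chi$ are conserved. If $G$ is diagonal, each $\mathcal E_j$ is conserved. This holds for arbitrary real $\delta_j$.*

*Proof.* Equations (1) are equivalent to $U_{1,t}-U_{2,x}+[U_1,U_2]=0$. Since $U_2(\ell)=\Omega^{-1}U_2(0)\Omega$, we get $\mathbf T_t=[U_2(0),\mathbf T]$, so $\chi$ is conserved.

The claim for $\langle L\rangle$ is immediate. For $\mathcal J$, use $\partial_t\|L\|^2=4\langle L\sigma_x\rangle$ and $\partial_t\langle A_j,DA_j\rangle=\langle L_x|A_j|^2\rangle$. For $G$, use

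$$
(\bar A_jA_m)_t=-i(\bar A_jA_{m,x}-\bar A_{j,x}A_m)_x .
$$

If $G$ is diagonal and $m\ne j$, then $\bar A_jA_m$ has no zero frequency. The same identity then gives $\partial_tQ_{jm}=2\langle|A_j|^2(|A_m|^2)_x\rangle$. Finally,

$$
\partial_t\big(\|A_{j,x}\|^2+\langle L|A_j|^2\rangle\big)=\langle L_t|A_j|^2\rangle=\sum_m\delta_m\,\partial_tQ_{jm}. \qquad∎
$$

The difference $\mathcal F-\|A_x\|^2-\|L\|^2$ is weakly continuous on $X$. By the inequality $\|A\|_\infty^2\le C\|A\|\,\|A\|_{H^1}$,

$$
\big|\mathcal F-\|A_x\|^2-\|L\|^2\big|\le C(\|A\|)\,(1+\|A_x\|+\|L\|)^{3/2}. \tag{8}
$$

So $\mathcal F$ and $\|A\|$ control the $X$-norm, whatever the signs $\delta_j$ are. By Lemma 1 and Theorem 2(a),

$$
\chi=\chi_0,\qquad G=\rho^2,\qquad \mathcal F=\mathcal F(u_0)\qquad\text{on }\mathcal H. \tag{9}
$$

**Lemma 2.** *Every state in $H^2\times H^1$ generates a unique global solution $u$, and $u$ is bounded in $X$. If $v$ is a solution in $\mathcal H$, then*

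$$
\|u(t)-v(t)\|_X\le Ce^{C|t-s|}\|u(s)-v(s)\|_X , \tag{10}
$$

*where $C$ depends on $u$ only through $\sup_t\|u(t)\|_X$.*

*Proof.* As in [16], we use a time derivative in place of two space derivatives. After an integration by parts in time, the Duhamel integral of a source $F$ is bounded in $C_tH^2\cap C^1_tL^2$ by $C(\|F(0)\|+\int\|F_t\|\,dt)$. Take $F=LA$ with $L=L(0)+2\int_0^t\sigma_x$. Then $F_t=2\sigma_xA+LA_t$ is locally Lipschitz from that space to $C_tL^2$. The contraction principle gives a unique local solution, depending smoothly on the data.

Within each congruence class of the $k_j$, choose an orthonormal basis of the span of the $A_j(\cdot,0)$ in which the Hermitian form $\sigma$ is diagonal. This reduces (1) to a system of the same type, with real coefficients and diagonal $G$. Lemma 1 and (8) then bound $u$ in $X$.

The derivative $A_t$ solves a linear Schrödinger equation with source $L_tA$, which is bounded in $L^2$. So $\|A_t\|$ and $\|A_{xx}\|$ grow at most linearly, and $\|L_x\|$ at most quadratically. The solution is therefore global.

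For (10), put $w=A-A^v$ and $l=L-L^v$. Then

$$
w_t=i(D^2w+Lw+lA^v),\qquad \|l_t\|\le C\|w\|_{H^1},\qquad |\partial_t\|w\|^2|\le C\|l\|\|w\| .
$$

The quantity $e=\|w_x\|^2+\langle L|w|^2\rangle+2\operatorname{Re}\langle w,lA^v\rangle$ satisfies

$$
e_t=\langle L_t|w|^2\rangle+2\operatorname{Re}\langle w,(lA^v)_t\rangle=O(\|u-v\|_X^2).
$$

For large $C'$, the sum $e+C'(\|w\|^2+\|l\|^2)$ is equivalent to $\|u-v\|_X^2$. Gronwall's inequality finishes the proof. ∎

### 4.3. States isospectral to the plane wave

The key step is an inverse spectral result in the spirit of Borg's theorem [17]. The passage from a rational wave function to a finite-dimensional space is modelled on the theory of rational Baker functions [18].

**Proposition.** *If $u\in X$ satisfies $\chi=\chi_0$ and $G=\rho^2$, then $u\in\mathcal H$.*

*Proof.* On $\ell$-periodic functions, with domain $H^2$, consider

$$
H(\lambda)=(D+\lambda)^2+L+\sum_j\delta_ja_j(D+\lambda-k_j)^{-1}\bar a_j .
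$$

For $\lambda$ not congruent to any $k_j$, this operator has compact resolvent. It is self-adjoint when $\lambda$ is also real.

The equation $H(\lambda)\xi=z\xi$ is equivalent to $Y_x=U_1Y$ with $Y_1=e^{i\lambda x}\xi$ and $\Omega Y(\ell)=\mu Y(0)$, where $\mu=e^{i\lambda\ell}$. By (7), the spectrum of $H(\lambda)$ is therefore $\{R(\lambda+nK)\}_{n\in\mathbb Z}$. Variation of constants shows that the resolvent has the kernel

$$
-e^{i\lambda(y-x)}\Big[\Phi(x)\big((\mu-\mathbf T)^{-1}\mathbf T+\mathbf 1_{y<x}\big)\Phi(y)^{-1}\Big]_{12}.
$$

We call $\lambda$ *generic* if $\nu(\lambda)=0$ and $\lambda$ is not congruent to any $k_j$.

**Step 1. The spectral projection is rational.** Let $P(\lambda)$ be the operator with kernel

$$
e^{i\lambda(y-x)}\,\frac{\big[\Phi(x)\operatorname{adj}(\mu-\mathbf T)\,\mathbf T\,\Phi(y)^{-1}\big]_{12}}{\partial_z\chi_0(z,\mu)},\qquad z=R(\lambda),\quad\mu=e^{i\lambda\ell}. \tag{11}
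$$

Group the roots in (7) near a given point $(\lambda_0,z_0)$. This shows that $|\chi_0(z,e^{i\lambda\ell})|$ is comparable there to $\prod|z-R(\lambda+nK)|$, taken over those $n$ with $R(\lambda_0+nK)=z_0$. Hence the denominator of (11) vanishes at $\lambda_0$ to order exactly $\nu(\lambda_0)$.

For generic $\lambda$, the operator $P(\lambda)$ is thus the Riesz projection of $H(\lambda)$ at $R(\lambda)$. It has rank one, because the adjugate of a singular matrix has rank at most one. Moreover $P$ is meromorphic on $\mathbb C\setminus\{k_j\}$, with poles of order at most $\nu$.

For generic real $\lambda$, self-adjointness gives $\|P(\lambda)\|=1$. So $P$ has no real poles, and all its poles lie in $\Lambda\cup\bar\Lambda$. It remains to examine the points $k_j$ and $\infty$.

*Near $k_j$.* The denominator of (11) equals

$$
-\frac{i\ell e^{i\lambda\ell}}{R'(\lambda)}\prod_{\lambda'\ne\lambda,\ R(\lambda')=R(\lambda)}\big(e^{i\lambda\ell}-e^{i\lambda'\ell}\big).
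$$

Of the roots $\lambda'$, $M-1$ are holomorphic in $\lambda$ at $k_j$. Their factors do not vanish identically, so they are bounded below by a power of $|\lambda-k_j|$.

The other two roots are $\pm R(\lambda)^{1/2}+o(1)$. Fix a real $\vartheta\not\equiv\pm k_j$. On the circles $\rho_j|\lambda-k_j|^{-1/2}=nK+\vartheta$, with $n$ large, these two roots stay away from $\lambda+K\mathbb Z$. Their factors are then bounded below by a constant. On these circles we obtain

$$
\|P(\lambda)\|\le\exp\big(C|\lambda-k_j|^{-1/2}\big).
$$

The maximum principle extends this bound to a punctured disc. In the variable $(\lambda-k_j)^{-1}$, the function $P$ thus has order at most $1/2$ and is bounded on the real axis. The Phragmén–Lindelöf theorem, applied above and below that axis, shows that $P$ is bounded. The singularity at $k_j$ is removable.

*Near $\infty$.* Remove small disjoint discs of a fixed radius about the points of $\frac K2\mathbb Z$ and of $k_j+K\mathbb Z$. Outside these discs, $H(\lambda)-(D+\lambda)^2$ is uniformly bounded from $L^\infty$ to $L^2$. Also

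$$
\sum_{n\ne0}|nK(2\lambda+nK)|^{-2}\le C|\lambda|^{-2}.
$$

So on a circle $|z-\lambda^2|=c|\lambda|$ with small $c$, the resolvent of $(D+\lambda)^2$ is $O(|\lambda|^{-1})$ from $L^2$ to $L^\infty$. This circle encloses $R(\lambda)$ for large $\lambda$. The Neumann series gives $P(\lambda)=\Pi_0+O(|\lambda|^{-1})$, where $\Pi_0$ is the projection on constants. The maximum principle extends the estimate into the distant discs.

Hence $P$ is rational and $P(\infty)=\Pi_0$.

**Step 2. A unitary Volterra operator.** The function $P(\lambda)1$ is rational with values in $H^2$, and it tends to $1$ at infinity. Clear denominators and cancel common scalar factors. This gives a monic polynomial $b(\lambda)$ with values in $H^2$, such that $b(\lambda)\ne0$ for every $\lambda\in\mathbb C$ and

$$
P(\lambda)=\frac{b(\lambda)\langle b(\bar\lambda),\cdot\,\rangle}{\langle b(\bar\lambda),b(\lambda)\rangle}.
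$$

This identity holds for generic real $\lambda$, and hence for all $\lambda$.

The numerator never vanishes, so the zeros of the denominator are the poles of $P$, with the same orders. Factor the denominator as $d(\lambda)\overline{d(\bar\lambda)}$, where $d$ is monic with zeros in $\bar\Lambda$. Put $m=b/d$. Then

$$
H(\lambda)m(\lambda)=R(\lambda)m(\lambda),\qquad m(\infty)=1 . \tag{12}
$$

For generic real $\kappa$, the functions $e^{inKx}m(x,\kappa+nK)$, $n\in\mathbb Z$, are all the normalized eigenfunctions of $H(\kappa)$. They form an orthonormal basis. By continuity they are orthonormal for every real $\kappa$.

Expanding $m$ in partial fractions gives $e^{i\lambda x}m=We^{i\lambda x}$ for $\operatorname{Im}\lambda\le0$, where

$$
W\xi=\xi-\int_{-\infty}^x\mathcal K(x,y)\xi(y)\,dy,\qquad
\mathcal K(x,y)=\sum_{\lambda\in\Lambda}\ \sum_{s<\nu(\lambda)}c_{\lambda,s}(x)(x-y)^se^{i\bar\lambda(x-y)} .
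$$

The coefficients $c_{\lambda,s}$ are periodic, so $W$ is bounded on $L^2(\mathbb R)$ and commutes with the shift. On almost every Floquet–Bloch fibre it maps one orthonormal basis onto another. Hence $W$ is unitary.

**Step 3. The Gram form.** Let $V\subset E$ be the span of the functions $\overline{\mathcal K(x,\cdot)}$, $x\in\mathbb R$. It is shift invariant. Choose a basis $\psi$, with $\psi(y+\ell)=\psi(y)C$, and write $\mathcal K(x,y)=\omega(x)\psi(y)^*$.

The spaces $N_y=\{c:\omega(x)c=0\text{ for all }x>y\}$ increase with $y$ and satisfy $N_{y+\ell}=C^*N_y$. They are therefore all equal. Their intersection is zero by the definition of $V$, so each of them is zero.

For $y<x$, the identity $WW^*=1$ is the Gelfand–Levitan relation

$$
\omega(x)\big[\psi(y)^*-\mathcal M(y)\omega(y)^*\big]=0 .
$$

Since $N_y=0$, this gives $\omega=\psi\mathcal M^{-1}$. Thus $W=W_V$.

The kernel of $W_V$ in $\mathrm{Exp}$ is exactly $V$. Indeed $W_V\psi=0$, and $W_V\xi=0$ forces $\mathcal M^{-1}\int_{-\infty}^x\psi^*\xi$ to be constant. Put

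$$
\mathcal L=D^2+L+i\sum_j\delta_jA_j\int_{-\infty}^x\bar A_j\,\cdot\,.
$$

Equation (12) and its $\lambda$-derivatives give $\mathcal LW_V=W_VR(D)$ on $\mathrm{Exp}$. So the kernel $V$ is invariant under $R(D)$, and $V\in\mathcal V$.

**Step 4. Recovery of the state.** We have $m=1+iq/\lambda+O(\lambda^{-2})$, where $q=\mathcal K(x,x)=(\log f)_x$. Letting $\lambda\to-i\infty$ in (12) gives $L=\gamma-2q_x$.

Put $\hat A_j=W_VA_j^0=\rho_je^{ik_jx}m(x,k_j)$, and fix a congruence class $I$ of the $k_j$. By Step 2, the functions $\hat A_j$ with $j\in I$ are orthogonal and have norms $\rho_j$. The residue of (12) at $k_j$ reads

$$
\sum_{i\in I}\delta_iA_i\langle A_i,\hat A_j\rangle=\delta_j\rho_j^2\hat A_j .
$$

The self-adjoint operator $\sum_{i\in I}\delta_iA_i\langle A_i,\cdot\rangle$ has rank at most $|I|$. It must therefore equal $\sum_{j\in I}\delta_j\hat A_j\langle\hat A_j,\cdot\rangle$. Hence $A=\hat Ag$ with $g\in\Gamma$. Finally $\rho^2=G=g^*\rho^2g$, so $g\in\Gamma_0$. ∎

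### 4.4. Proof of Theorems 2(b) and 3

Under the hypothesis of Theorem 2(b), conservation and weak continuity give $\chi=\chi_0$ and $G=\rho^2$ for $u(0)$. The Proposition and uniqueness then yield $u=u_Vg$. ∎

For Theorem 3 we use a compactness argument of Cazenave–Lions type [19]. Let $\operatorname{dist}(u^r(0),\mathcal H)\to0$, and let the times $t_r$ be arbitrary. It suffices to show that $\operatorname{dist}(u^r(t_r),\mathcal H)\to0$ along a subsequence.

The matrices $G^r$ tend to $\rho^2$ and are eventually positive definite. Diagonalize $G^r$ and $\delta$ simultaneously. This gives $g_r\in\Gamma$ such that $g_r^*G^rg_r$ is diagonal and tends to $\rho^2$. The $g_r$ are bounded, and their limit points lie in $\Gamma_0$. After replacing $u^r$ by $u^rg_r$, we may therefore assume that $G^r$ is diagonal.

Now $\mathcal F$ is conserved, and $\mathcal F(u^r)\to\mathcal F(u_0)$ by (9). By (8), a subsequence of $u^r(t_r)$ converges weakly to some $v\in X$. This limit has $\chi=\chi_0$ and $G=\rho^2$, so $v\in\mathcal H$ by the Proposition.

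Hence $\mathcal F(v)=\lim\mathcal F(u^r(t_r))$. The lower-order terms of $\mathcal F$ are weakly continuous, so the $X$-norms converge. The convergence is therefore strong, which proves the stability of $\mathcal H$.

By Theorem 2(a) and compactness, there is $T$ such that every orbit in $\mathcal H$ comes within $\eta/2$ of $\mathcal O$ during $[0,T]$. Stability and (10) give the second assertion. ∎

### 4.5. Proof of Theorem 4

Let $\ell$ be simple. Then $G$ is always diagonal and $\Gamma_0$ is the torus of phases. The operator $H$ does not depend on the phases. Near $\mathcal O$ we normalize them by requiring $\langle a_j\rangle>0$. A dot denotes the variation in a direction $w=(\dot a,\dot L)$.

**Step 1. A conserved functional that is critical on $\mathcal H$.** Such functionals are used for multi-solitons in [20]. For generic real $\lambda$ and $u$ near $u_0$, let $z(\lambda;u)$ be the simple eigenvalue of $H(\lambda)$ near $R(\lambda)$. It is determined by $\chi$.

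We claim that there are generic real points $\lambda_i$ and real constants $\beta_i$, finitely many, such that

$$
\mathcal S=\mathcal F-\sum_i\beta_iz(\lambda_i;\cdot)\quad\text{satisfies}\quad d\mathcal S=0\ \text{ on }\mathcal H\text{ near }u_0. \tag{13}
$$

Fix $v\in\mathcal H$, and let $m$ be its function from (12). Put $\varphi_j=(D+\lambda-k_j)^{-1}(\bar a_jm)$. Since $a_j$ is a multiple of $m(k_j)$, the orthogonality in Section 4.3 removes the poles of $\varphi_j$ at $k_j+nK$ for $n\ne0$. The function $\varphi_j$ is bounded at infinity, by the maximum principle in small discs about these points. So $\varphi_j$ is rational. For real $\lambda$,

$$
\dot z(\lambda)=\langle m,\dot Hm\rangle=\langle\dot L|m|^2\rangle+2\operatorname{Re}\sum_j\delta_j\langle m,\dot a_j\varphi_j\rangle .
$$

Thus $\dot z$ is a real rational function, bounded at infinity, with at most simple poles in $\{k_j\}\cup\Lambda\cup\bar\Lambda$. It lies in a finite-dimensional space that does not depend on $v$ or $w$.

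At infinity write $m=1+iq/\lambda+m_2/\lambda^2+\cdots$. The imaginary part of (12) at order $\lambda^{-1}$ is $(2\operatorname{Re}m_2+q^2+q_x)_x=0$. Since $\|m\|=1$, it follows that

$$
|m|^2=1+\frac{L-\gamma}{2\lambda^2}+O(\lambda^{-3}).
$$

Also $\bar m\varphi_j=\bar a_j/\lambda+\overline{(D+k_j)a_j}/\lambda^2+O(\lambda^{-3})$. Therefore

$$
\dot z=\langle\dot L\rangle+\frac1\lambda\sum_j\delta_j\dot G_{jj}+\frac1{\lambda^2}\Big(\frac{\dot{\mathcal J}}4-\frac\gamma2\langle\dot L\rangle\Big)+O(\lambda^{-3}).
$$

Near $k_j$ write

$$
H=\frac{B}{\lambda-k_j}+H_j+\cdots,\qquad R=\frac{\delta_j\rho_j^2}{\lambda-k_j}+R_j+\cdots .
$$

Here $B=\delta_jG_{jj}\,e\langle e,\cdot\rangle$, where $e=a_j/\|a_j\|$. The definition of $H$ gives $\langle e,H_je\rangle=\mathcal E_j/G_{jj}$.

After a constant change of phase, $m=e+(\lambda-k_j)e'+\cdots$ with $\operatorname{Re}\langle e,e'\rangle=0$. By (12), the part of $e'$ orthogonal to $e$ is $(H_j-R_j)e/(\delta_j\rho_j^2)$. The constant term of $\dot z$ at $k_j$ is therefore

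$$
\langle e,\dot H_je\rangle+2\operatorname{Re}\langle e',\dot Be\rangle
=\langle e,\dot H_je\rangle+2\operatorname{Re}\langle H_je,\dot e\rangle .
$$

This is the variation of $\mathcal E_j/G_{jj}$. The residue of $\dot z$ at $k_j$ is $\delta_j\dot G_{jj}$.

Since $\mathcal E_j$ and $G_{jj}$ are constant on $\mathcal H$, the variation $\dot{\mathcal F}$ is a fixed linear combination of Laurent coefficients of $\dot z$. On a finite-dimensional space of rational functions, this is a fixed combination of values at finitely many generic real points. This proves (13).

The remainder $\mathcal S-\|A_x\|^2-\|L\|^2$ is smooth near $u_0$ in the weaker space $X'=H^{3/4}\times H^{-1/4}$. For the eigenvalues, this holds because multiplication by $L\in H^{-1/4}$ is a form perturbation of $D^2$. Hence, for $v\in\mathcal H$ near $u_0$ and small $w$,

$$
\mathcal S(v+w)-\mathcal S(u_0)=\|\dot A_x\|^2+\|\dot L\|^2+O(\|w\|_{X'}^2). \tag{14}
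$$

**Step 2. Coordinates at the resonances.** For $h=nK$ with $n\ge1$, define at $u_0$

$$
Z_n(\lambda;w)=\langle e^{ihx},\dot H(\lambda)1\rangle
=\langle e^{ihx},\dot L\rangle+\sum_j\delta_j\rho_j\left(\frac{\langle e^{ihx},\dot a_j\rangle}{\lambda-k_j}+\frac{\langle e^{ihx},\overline{\dot a_j}\rangle}{\lambda+h-k_j}\right).
$$

This function of $\lambda$ has $2M$ distinct possible poles and a numerator of degree at most $2M$. Equation (6) has $2M+1$ distinct roots. So the values of $Z_n$ at these roots determine the Fourier modes $\pm n$ of $w$.

With the time-dependent phases of (2) factored out, the linearization of (1) gives

$$
\partial_tZ_n=i(2h\lambda+h^2)Z_n+i\big(R(\lambda)-R(\lambda+h)\big)\langle e^{ihx},\dot L\rangle . \tag{15}
$$

Fix a root $\lambda$ of (6). The eigenvalue $R(\lambda)$ of $H(\lambda;u_0)$ is exactly double. As in the theory of Hill's operator [21], we reduce to a $2\times2$ problem. For $(\kappa,u)$ near $(\lambda,u_0)$, analytic perturbation theory [22, Chs. II and VII] represents $H(\kappa;u)$ on the corresponding spectral subspace by a matrix $\mathbf h(\kappa,u)$. This matrix is holomorphic in $\kappa$ and smooth in $u$, and

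$$
\mathbf h(\kappa,u_0)=\operatorname{diag}(R(\kappa),R(\kappa+h)).
$$

If $\lambda$ is real, $\mathbf h$ can be chosen Hermitian for real $\kappa$.

The discriminant $\Delta=(\mathbf h_{11}-\mathbf h_{22})^2+4\mathbf h_{12}\mathbf h_{21}$ is determined by $\chi$. Since $R'(\lambda)\ne R'(\lambda+h)$, it has a unique critical point $\kappa_c(u)$ near $\lambda$. Conjugate $\mathbf h$ by a $\kappa$-independent matrix near the identity so that $\partial_\kappa\mathbf h(\kappa_c)$ is diagonal. For real $\lambda$, take this matrix unitary. Then $\partial_\kappa\Delta(\kappa_c)=0$ forces $\mathbf h_{11}=\mathbf h_{22}$ at $\kappa_c$.

Put $p_\lambda^+=\mathbf h_{21}(\kappa_c)$ and $p_\lambda^-=\mathbf h_{12}(\kappa_c)$. These smooth functions of $u$ vanish at $u_0$ and have the following properties:

- The product $p_\lambda^+p_\lambda^-=\Delta(\kappa_c)/4$ is determined by $\chi$, and it vanishes on $\mathcal H$.
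- $|p_\lambda^+|=|p_\lambda^-|$ if $\lambda$ is real.
- At $u_0$, $\ \dot p_\lambda^+=Z_n(\lambda;w)$ and $\dot p_\lambda^-=\overline{Z_n(\bar\lambda;w)}$. This holds because $\mathbf h(\lambda,u_0)$ is scalar, so changes of basis contribute nothing at first order.

**Step 3. Sheets of $\mathcal H$ through $u_0$.** Order each pair $\{\lambda_a,\lambda_a+n_aK\}$ of $\Lambda$ in either way, as $(\lambda_a',\lambda_a'')$. For small $c$, let $v(c)\in\mathcal H$ be the phase-normalized state associated with

$$
V_c=\operatorname{span}\{e^{i\lambda_a'x}+c_ae^{i\lambda_a''x}\}_a .
$$

Then $v(0)=u_0$. Translation by $s$ multiplies $c_a$ by $e^{i(\lambda_a''-\lambda_a')s}$. Hence the variation $w$ of $v(c)$ at $c=0$ in the direction $c_a$ contains only the modes $\pm n_a$.

This variation is nonzero. By Cramer's rule, the variation of $\log f$ is $2\operatorname{Re}(C_ac_ae^{i(\lambda_a''-\lambda_a')x})$, where $C_a$ is a ratio of nonvanishing Cauchy determinants.

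The flow multiplies $c_a$ by $e^{i(\lambda_a''^2-\lambda_a'^2)t}$. Comparing with (15), we see that $Z_{n_a}(\cdot\,;w)$ is nonzero at exactly one root of (6). This root is $\lambda_a$ for one ordering and $\bar\lambda_a$ for the other. Accordingly, either $\dot p^+_{\lambda_a}$ or $\dot p^-_{\lambda_a}$ is a nonzero multiple of $c_a$.

Now select one of $p^\pm_{\lambda_a}$ for each $a$. By the inverse function theorem, the selected functions are local coordinates on the sheet $v(c)$ with the matching ordering. The unselected functions vanish on that sheet, because the products vanish on $\mathcal H$.

**Step 4. Conclusion.** Suppose that the theorem fails. Then there are solutions $u^r$ with $\varepsilon_r=\operatorname{dist}(u^r(0),\mathcal O)\to0$, and times $t_r$, such that

$$
\operatorname{dist}(u^r(t_r),\mathcal H)/\varepsilon_r\to\infty . \tag{16}
$$

By Theorem 3, a subsequence of $u^r(t_r)$ converges to some $v\in\mathcal H$. For fixed $T$, estimate (10) shows that $u^r(t_r+T)\to v(T)$ and that (16) persists at the times $t_r+T$. Since $v(T)$ approaches $\mathcal O$, a diagonal argument lets us assume that the phase-normalized states $\tilde u^r=u^r(t_r)$ converge to $u_0$.

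We evaluate the conserved quantities at $t=0$. By (13) and Step 2,

$$
\mathcal S(\tilde u^r)-\mathcal S(u_0)=O(\varepsilon_r^2),\qquad
(p_\lambda^+p_\lambda^-)(\tilde u^r)=O(\varepsilon_r^2)\quad\text{for each fixed root }\lambda . \tag{17}
$$

For each $a$, select the larger in modulus of $p^\pm_{\lambda_a}(\tilde u^r)$. The other is $O(\varepsilon_r)$. Step 3 provides $v^r\in\mathcal H$ with the same selected coordinates, and $v^r\to u_0$. Hence

$$
p_\lambda^\pm(\tilde u^r)-p_\lambda^\pm(v^r)=O(\varepsilon_r) \tag{18}
$$

for $\lambda=\lambda_a$. Estimate (18) also holds for each real root, because there $|p^+_\lambda|=|p^-_\lambda|$.

Put $d_r=\|\tilde u^r-v^r\|_X$ and $w^r=(\tilde u^r-v^r)/d_r$. By (16), $\varepsilon_r/d_r\to0$. Let $w$ be any weak limit point of $w^r$. Dividing (18) by $d_r$ shows that $Z_n(\cdot\,;w)$ vanishes at all roots of (6), for every $n\ge1$. So $w$ has no nonzero Fourier modes.

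The zero modes of $w$ vanish as well. Indeed, the values of $\langle L\rangle$ and $G_{jj}$ at $\tilde u^r$ and $v^r$ differ by $O(\varepsilon_r)$, and the phases are normalized. Thus $w^r\rightharpoonup0$ in $X$, and $w^r\to0$ in $X'$ by compact embedding.

Now (14) gives $\mathcal S(\tilde u^r)-\mathcal S(u_0)=d_r^2(1+o(1))$. This contradicts (17). ∎

### 4.6. Simple periods

Condition 1 of Section 2.2 fails for at most countably many $K$. So does condition 3. Indeed, for distinct nonzero integers $n,n'$, the rational functions $R(k_j+nK)$ and $R(k_j+n'K)$ of $K$ have different residues at $K=0$.

Condition 2 fails when (5) has a multiple root, or when $R$ takes the same value at three congruent points. Fix the integers involved. If either event occurs for infinitely many $K$, then it holds on an irreducible algebraic curve in the $(\lambda,K)$-plane on which $K$ is nonconstant.

In the first case, $R'(\lambda+nK)=R'(\lambda)$ on the curve. Differentiating (5) along the curve gives $R'(\lambda)\,dK=0$. Then $\lambda$ and $\lambda+nK$ are both constant, a contradiction.

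In the second case, label the points so that $\lambda_2$ is a fixed proper convex combination of $\lambda_1$ and $\lambda_3$. The function $\lambda_2$ is nonconstant, since otherwise all three points would be constant. So it has a pole on the compactified curve. At that pole, the equality of the values of $R$ forces each of $\lambda_1/\lambda_2$ and $\lambda_3/\lambda_2$ to tend to $0$ or $\pm1$. By convexity both tend to $1$. But then

$$
R(\lambda_1)-R(\lambda_2)=(\lambda_1-\lambda_2)(\lambda_1+\lambda_2+o(1))\ne0 ,
$$

a contradiction. Hence all but countably many periods are simple. ∎

## 5. Conclusion and discussion

We have determined all periodic homoclinic orbits of the plane wave (2) and proved that they control its perturbations for all time. The results compare with earlier work as follows.

- References [1,5,6] construct homoclinic orbits for one or two short waves. Theorem 2 gives the complete list for any number of short waves, any signs and any period. It shows that the periodic breathers of [1] are complete at simple periods, and it includes the additional resonant spaces that occur at other periods.
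- The exact solutions of [1] correspond to special initial data. Theorems 3 and 4 apply to every sufficiently small periodic perturbation, with any number of unstable modes. The error is uniform in time, and at simple periods it has the optimal order $O(\varepsilon)$.
- References [9,10] concern one short wave. For mixed signs the Hamiltonian of (1) is indefinite. The nonlocal energies $\mathcal E_j$ replace it, and they give global solutions that are bounded in $H^1\times L^2$.

We have assumed distinct wavenumbers and nonzero amplitudes, and we have not treated perturbations on the whole line. The recurrence times of individual breathers, and the optimal error at non-simple periods, are not determined here.
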